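# Arithmetic Gevrey series: an elementary proof of the purity and duality theorems

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of André's theorems on arithmetic Gevrey series [A2], including the results on $G$-functions on which they rest.

Fix $\overline{\mathbb Q}\subset\mathbb C$. A sequence $(a_n)$ of algebraic numbers satisfies condition (**G**) if, for some $C$ and all $n$, the conjugates of $a_n$ have modulus at most $C^{n+1}$, and $a_0,\dots,a_n$ have a common denominator at most $C^{n+1}$. A series $\sum a_nz^n$ is *arithmetic of order* $s\in\mathbb Q$ if $(a_n/n!^s)$ satisfies (**G**). Let $\mathrm{NGA}\{z\}_s$ be the complex span of the products $z^\alpha(\log z)^kf$, with $\alpha\in\mathbb Q$, $k\in\mathbb N$ and $f$ arithmetic of order $s$.

In the following statements, $y\in \mathrm{NGA}\{z\}_s$ is *holonomic*, that is, killed by a nonzero element of $\mathbb C[z,\frac d{dz}]$, and $\Psi$ is such an operator of least order.

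**PURITY THEOREM.** i) *For $s\le0$, the equation $\Psi w=0$ has a basis of solutions in $\mathrm{NGA}\{z\}_s$.*

ii) *For $s>0$, it has a basis $\exp(\alpha_iz^{-1/s})\,y_i$, with $\alpha_i\in\overline{\mathbb Q}$ and $y_i\in\mathrm{NGA}\{z\}_s$.*

**PERMANENCE THEOREM** ($s=0$). *The equation has a basis of solutions in $\mathrm{NGA}\{z-a\}_0$ for each $a\in\overline{\mathbb Q}$, and one in $\mathrm{NGA}\{1/z\}_0$.*

**DUALITY THEOREM** ($s\neq0$). *The equation has a basis of holomorphic solutions at every point of $\mathbb C^*$, and one of the points $0,\infty$ is regular.*

i) *For $s<0$, it has a basis $\exp(\beta_iz^{-1/s})\,\hat y_i$, with $\beta_i\in\overline{\mathbb Q}$ and $\hat y_i\in\mathrm{NGA}\{1/z\}_{-s}$. In each direction, with finitely many exceptions, there is $\alpha\in\overline{\mathbb Q}$ such that $\exp(\alpha z^{-1/s})\,y$ has an asymptotic expansion at infinity in $\mathrm{NGA}\{1/z\}_{-s}$.*

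ii) *For $s>0$, it has a basis in $\mathrm{NGA}\{1/z\}_{-s}$. In every direction, $y$ is the asymptotic expansion at $0$ of a solution in that space.*

Euler's series $y=\sum(-1)^nn!\,z^n$ illustrates the case $s=1$. Here $\Psi=\frac d{dz}\circ(z^2\frac d{dz}+1+z)$, and a second solution at $0$ is $z^{-1}e^{1/z}$. In the variable $x=1/z$ one finds a basis of order $-1$:
$$xe^x,\qquad xe^x\Big(\log x+\sum_{n\ge1}\frac{(-x)^n}{n\cdot n!}\Big).$$

For $s=0$, the proof in [A2] quotes four substantial results (see [A1], [DGS], [L]):

- the Chudnovskys' theorem [CC], proved with Padé approximants;
- the equivalence of the conditions of Galochkin and Bombieri;
- Katz's theorem on nilpotent connections [K];
- André's $p$-adic study of the solutions at a singular point.

The passage to $s\ne0$ then uses microsolutions, operational calculus and Ramis summation. Fischler and Rivoal [FR1] reworked this passage, taking the case $s=0$ as given. Recently, Adamczewski and Faverjon [AF] located the singularities of the minimal equation of an $E$-function by the Siegel–Shidlovskii method, without $G$-functions. The theorems above also require arithmetic control of all the other solutions.

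Our proof rests on three observations.

*First, the Chudnovskys' theorem is a bound for the index of a lattice.* A denominator $\delta$ in Galochkin's condition produces a subgroup $(\mathbb Z/\delta)^n$ of a group of order $e^{O(n^2)}$. No approximants need to be constructed (3.3).

*Second, Galochkin's condition controls the solutions at a singular point directly.* A power of a binomial polynomial in the Euler operator erases the first $n$ terms of every solution, logarithms included, and exposes the next one (4.3). This replaces the theory of $p$-adic differential equations.

*Third, the operator $\Gamma(z\frac d{dz}+\rho)$ is invertible on all the series concerned*, provided the rational number $\rho$ is chosen after $\Psi$. It reduces the orders $\pm1$ to order $0$, with no kernel, boundary terms or exceptional exponents (§5).

Apart from standard algebra, we use only Chebyshev's bound, the Frobenius–Chebotarev density theorem, and the classical local theory of linear differential equations, recalled in 2.1 and 6.4.

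Several ingredients are borrowed. Lemma 1.1 is essentially Siegel's [Si], Lemma 3.2 is Shidlovskii's [Sh], and the reductions of 1.2 and 2.3 follow [A2] (see also [FR2]); we include their proofs. Gauss's lemma also appears in the usual proof of the Chudnovskys' theorem. Replacing auxiliary functions by determinants is Laurent's idea, applied to $E$-functions in [Ber]. Beukers [Beu] deduced regularity directly from Galochkin's condition, and Katz's treatment of exponents already uses the density theorem. Formal Laplace transforms akin to that of §5 occur in [MR] and [FR1], and André avoids integer exponents by a rational shift in [A2, 5.6].

### Plan

1. Arithmetic Gevrey series
2. Formal solutions. Reduction to power series
3. Galochkin's condition
4. Order zero. Permanence
5. The gamma twist
6. Purity and duality

## 1. Arithmetic Gevrey series

Condition (**G**) applies to sequences of matrices entry by entry. It is preserved by sums, termwise products and Cauchy products. Call a sequence a *unit* if both it and its termwise inverse satisfy (**G**). Products of units are units, and so are rational powers of a unit with positive rational terms. We write $(X)_n=X(X+1)\cdots(X+n-1)$.

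**LEMMA 1.1.** *Let $\alpha\in\mathbb Q\setminus\mathbb Z_{\le0}$, and let $J$ be a nilpotent integer matrix. Then $(\alpha+J)_n/n!$ is a unit.*

*Proof.* The archimedean bounds hold because $(\alpha+j+J)/(j+1)$ tends to the identity. Write $\alpha=b/c$ in lowest terms, with $c>0$, and put $\ell_n=\operatorname{lcm}(1,\dots,|b|+cn)$. Chebyshev's bound gives $\ell_n=e^{O(n)}$.

If $p\nmid c$, the number of $j\in[0,n)$ with $p^k\mid b+cj$ differs from $\lfloor n/p^k\rfloor$ by at most $1$, and both vanish for $p^k>|b|+cn$. Hence $|v_p((\alpha)_n/n!)|\le v_p(\ell_n)$. If $p\mid c$, the same quantity is at most $2n\,v_p(c)$. This settles the case $J=0$.

If $J^k=0$, the matrix
$$(\alpha+J)_n/(\alpha)_n=\prod_{j<n}\Big(1+\frac J{\alpha+j}\Big)$$
and its inverse have entries that are integer polynomials of degree $<k$ in the numbers $1/(\alpha+j)$. So $\ell_n^k$ is a denominator for them. ∎

**1.2.** For integers $m\ge1$ and $v\ge0$, the lemma shows that
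$$\frac{(mn+v)!}{n!^m}=v!\,m^{mn}\prod_{i=1}^m\frac{((v+i)/m)_n}{n!}$$
is a unit. This gives the first of the following facts.

a) Multiplication by $z$ preserves arithmetic series of order $s$. The series $\sum a_nz^n$ is arithmetic of order $s$ if and only if each $\sum_n a_{mn+v}z^n$, $0\le v<m$, is arithmetic of order $ms$. Consequently, $z\mapsto z^m$ maps $\mathrm{NGA}\{z\}_s$ bijectively onto $\mathrm{NGA}\{z\}_{s/m}$.

b) For $a\in\overline{\mathbb Q}^*$, the ring $\mathrm{NGA}\{z-a\}_0$ contains the expansions of $z^\alpha$ ($\alpha\in\mathbb Q$) and $\log z$, by 1.1 and Chebyshev's bound.

c) If $f$ is arithmetic of order $-1$, so is $e^{\beta z}f$ for $\beta\in\overline{\mathbb Q}$, by the binomial formula.

## 2. Formal solutions. Reduction to power series

**2.1.** We recall some classical facts [PS, Chapters 2, 3, 5]. At $a\in\mathbb P^1(\mathbb C)$ take the parameter $t=z-a$, or $t=1/z$ if $a=\infty$. Let $\mathcal N_a$ be the ring of finite sums of terms $t^\alpha(\log t)^kf$, with $\alpha\in\mathbb C$ and $f\in\mathbb C[[t]]$. Put
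$$\mathcal F_a=\bigoplus_Qe^Q\mathcal N_a,$$
where $Q$ runs over finite sums of terms $\beta t^{-\lambda}$, with $\beta\in\mathbb C$ and $\lambda\in\mathbb Q_{>0}$.

*Formal solutions.* The solutions in $\mathcal F_a$ of an operator $L$ of order $r$ form a space $S_a(L)$ of dimension $r$. It has a basis of elements $e^Qw$ with $w\in\mathcal N_a$, and the Wronskian of a basis is nonzero.

*Regular points (Fuchs, Frobenius).* Normalize $L$ as $\theta^r-\sum_{j<r}g_j\theta^j$, with $\theta=t\frac d{dt}$. The point $a$ is *regular* if no $g_j$ has a pole there. This holds if and only if $S_a(L)$ consists of convergent elements of $\mathcal N_a$. The *exponents* are then the roots of $X^r-\sum g_j(0)X^j$. If they are rational, and $g_j\in K(t)$ for a subfield $K\subset\mathbb C$, there is a basis of solutions in $K((t^{1/e}))[\log t]$ for some $e\geq1$.

For holonomic $y$, let $\Psi_y$ be its minimal operator, and put $S_a(y)=S_a(\Psi_y)$. If $Ly=0$, then $\Psi_y$ divides $L$ on the right over $\mathbb C(z)$, so $S_a(y)\subset S_a(L)$. If $y$ is a power series over $K$, we may take $\Psi_y$ over $K$. Finally, sums and products of holonomic elements are holonomic, and
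$$S_a(y_1+y_2)\subset S_a(y_1)+S_a(y_2),\qquad S_a(y_1y_2)\subset\operatorname{span}\big(S_a(y_1)S_a(y_2)\big).\tag{2.1.1}$$
Indeed, at every point $a$ the right sides are the solution spaces of the least common left multiple and of the symmetric product of $\Psi_{y_1}$ and $\Psi_{y_2}$.

**2.2.** Put
$$\mathcal E\{t\}_s=\begin{cases}\mathrm{NGA}\{t\}_s&\text{if }s\le0,\\ \bigoplus_{\beta\in\overline{\mathbb Q}}\exp(\beta t^{-1/s})\,\mathrm{NGA}\{t\}_s&\text{if }s>0.\end{cases}$$
We shall prove the following properties for every holonomic $y\in\mathrm{NGA}\{z\}_s$.

- $(\mathbf P_0)$: $S_a(y)\subset\mathrm{NGA}\{t\}_0$ for every $a\in\mathbb P^1(\overline{\mathbb Q})$.
- $(\mathbf P_s)$, $s\ne0$: $S_0(y)\subset\mathcal E\{z\}_s$, $\;S_\infty(y)\subset\mathcal E\{1/z\}_{-s}$, and $S_a(y)$ consists of holomorphic germs for every $a\in\mathbb C^*$.

Since series of order $\le0$ converge, these properties give the three theorems, apart from the asymptotic statements treated in 6.4.

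**LEMMA 2.3.** *For each $s$, it suffices to prove $(\mathbf P_s)$ when $y\in\mathbb Q[[z]]$ is nonzero, holonomic and arithmetic of order $s$.*

*Proof.* Write a general $y$ as $\sum z^\alpha(\log z)^kF_{\alpha,k}$, where the $\alpha$ are distinct modulo $\mathbb Z$ and each $F_{\alpha,k}$ is a complex combination of arithmetic series of order $s$. The projections onto classes of exponents and the derivation $\partial/\partial\log z$ commute with differential operators, so they preserve holonomy. By descending induction on $k$, each $F_{\alpha,k}$ is holonomic.

Write $F_{\alpha,k}=\sum_{l=1}^m\lambda_lf_l$, with $f_l$ arithmetic of order $s$ and the $\lambda_l$ linearly independent over $\overline{\mathbb Q}$. For $\tau\in\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$, the series $\sum\tau(\lambda_l)f_l$ is holonomic. The vectors $(\tau(\lambda_l))_l$ span $\mathbb C^m$: their annihilator is invariant under all $\tau$, hence defined over $\overline{\mathbb Q}$, hence zero. So each $f_l$ is holonomic.

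The coefficients of $f_l$ satisfy a linear recurrence over $\overline{\mathbb Q}[n]$, and therefore lie in a number field. The coordinates of $f_l$ in a $\mathbb Q$-basis of this field are $\overline{\mathbb Q}$-combinations of the conjugates of $f_l$. They too are holonomic and arithmetic of order $s$.

Thus $y$ is a complex combination of products $z^\alpha(\log z)^kf$, with $f$ as in the statement. The space $S_a(z^\alpha(\log z)^k)$ lies in $z^\alpha\mathbb C[\log z]$. Multiplication by these functions preserves every target space in 2.2 (use 1.2 b) when $s=0$). We conclude by (2.1.1). ∎

## 3. Galochkin's condition

**3.1.** In this section and the next, $f\in\mathbb Q[[z]]$ is nonzero, holonomic and arithmetic of order $0$. Let $r$ be the order of $\Psi_f$. The column $Y={}^t(f,f',\dots,f^{(r-1)})$ has entries linearly independent over $\mathbb Q(z)$. It satisfies $qY'=GY$, where $q\ne0$ and the entries of $G$ are integer polynomials, of degree at most $b$, say.

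Define rows $R_m$ by
$$q^mf^{(m)}/m!=R_mY.$$
The recurrence $(m+1)R_{m+1}=qR_m'-mq'R_m+R_mG$ shows that $R_m\in\mathbb Q[z]^r$ and $\deg R_m\le bm$.

We write $\operatorname{val}$ for the order of vanishing. For a vector, it is the least order of a coordinate.

**LEMMA 3.2** (Shidlovskii). *There is an integer $c\geq0$ such that $\operatorname{val}(RY)<rN+c$ for every $N$ and every nonzero row $R\in\mathbb Q[z]^r$ of degree $<N$.*

*Proof.* Let $M\subset\mathbb Q((z))$ be the differential module over $\mathbb Q(z)$ with basis the entries of $Y$. Give its exterior powers the induced bases. Put $h_j=(q\frac d{dz})^j(RY)$, and let $k\le r$ be the dimension of the span of the $h_j$. Then
$$\omega=h_0\wedge\dots\wedge h_{k-1}$$
generates a differential submodule of rank one of $\Lambda^kM$. Its coordinates are polynomials of degree at most $kN+O(1)$, so $\operatorname{val}\omega\le kN+O(1)$.

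By Jordan–Hölder, the rank one submodules of $\Lambda^kM$ fall into finitely many isomorphism classes. Morphisms between two differential modules form a finite-dimensional $\mathbb Q$-space. So all these submodules have generators in one finite-dimensional $\mathbb Q$-space $E$, independent of $R$. Write $\omega=g\omega_0$, with $g\in\mathbb Q(z)$ and $\omega_0\in E$.

The inclusion $M\subset\mathbb Q((z))$ defines a $\mathbb Q(z)$-linear contraction $\iota:\Lambda^kM\to\Lambda^{k-1}M\otimes_{\mathbb Q(z)}\mathbb Q((z))$. The element
$$\iota(\omega)=\sum_j(-1)^j\,(h_0\wedge\dots\wedge\widehat{h_j}\wedge\dots\wedge h_{k-1})\otimes h_j$$
is nonzero, since the wedges displayed are independent. Their coordinates are polynomials, so $\operatorname{val}\iota(\omega)\ge\operatorname{val}h_0-r$. Now $\operatorname{val}$ takes only finitely many values on the nonzero elements of the finite-dimensional spaces $E$ and $\iota(E)$. Hence
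$$\operatorname{val}h_0-r\le\operatorname{val}\iota(\omega)=\operatorname{val}g+O(1)=\operatorname{val}\omega+O(1)\le rN+O(1).\qquad∎$$

**THEOREM 3.3** (D. and G. Chudnovsky). *The least common denominator $D_n$ of the coefficients of $R_0,\dots,R_n$ is $e^{O(n)}$.*

*Proof.* Let $n\geq 1$, $N=(b+1)n$ and $H=rN+c$. Let $d=e^{O(n)}$ be a common denominator of the first $H+n+r$ coefficients of $f$. Let $V\simeq\mathbb Q^{rN}$ be the space of polynomial rows of degree $<N$, and $V_{\mathbb Z}$ the lattice of rows with integer coefficients.

Send $R\in V$ to the first $H$ coefficients of $d\,RY$. This map is injective by 3.2, and its matrix has integer entries bounded by $e^{O(n)}$. Keeping $rN$ suitable coordinates, we get an isomorphism $\sigma:V\to\mathbb Q^{rN}$. The group
$$\mathcal G=\sigma^{-1}(\mathbb Z^{rN})/V_{\mathbb Z}$$
has order $|\det\sigma|\le(rN)!\,(e^{O(n)})^{rN}=e^{O(n^2)}$.

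Let $m\le n$, and let $\delta$ be the least denominator of $R_m$. If $u\in\mathbb Z[z]$ has degree $<n$, then $uR_m\in V$, and the first $H$ coefficients of
$$d\,uR_mY=uq^m\cdot d\,f^{(m)}/m!$$
are integers. So $uR_m$ defines an element of $\mathcal G$. By Gauss's lemma on contents, this element is zero exactly when $\delta$ divides $u$. Thus $\mathcal G$ contains $(\mathbb Z/\delta)^n$, and $\delta^n$ divides $|\mathcal G|$.

Taking the least common multiple over $m\le n$, we find that $D_n^{\,n}$ divides $|\mathcal G|=e^{O(n^2)}$. ∎

## 4. Order zero. Permanence

Fix $a\in\mathbb P^1(\overline{\mathbb Q})$, with parameter $t$. Put $\theta=t\frac d{dt}$ and $K=\mathbb Q(a)$, or $K=\mathbb Q$ if $a=\infty$. For $P\in\mathbb Q[X]$, let $\sum_{j<r}A_{P,j}\theta^j$ be the remainder of $P(\theta)$ on right division by $\Psi_f$. We expand the row $A_P=(A_{P,j})_j$ in $K((t))^r$.

**LEMMA 4.1.** *There are positive integers $d_n=e^{O(n)}$ such that $d_n$ is a denominator for the coefficient of $t^i$ in $A_P$ whenever $i\le n$, $\deg P\le n$ and $P(\mathbb Z)\subset\mathbb Z$.*

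*Proof.* Put $x=z-a$, or $x=z$ if $a=\infty$, so that $\theta=\pm x\frac d{dz}$. The polynomial $P(\pm X)$ is an integer combination of the $\binom Xm$, $m\le n$. Hence $P(\theta)$ is an integer combination of the operators $\frac{x^m}{m!}(\frac d{dz})^m$. In the basis $(\frac d{dz})^j$, their remainders are the rows $x^mq^{-m}R_m$. Passing to the basis $\theta^j$ multiplies these by a fixed matrix over $\mathbb Z[t,1/t]$.

So each entry of $D_nA_P$ is an integer combination of products of $O(n)$ factors taken from $t,\,1/t,\,z,\,1/q$. For suitable positive integers $C$ and $\nu$, these four rational functions lie in $C^{-1}t^{-\nu}\mathcal O_K[[t/C]]$. We may therefore take $d_n=D_nC^{O(n)}$. ∎

**PROPOSITION 4.2.** *The point $a$ is regular for $\Psi_f$, with rational exponents.*

*Proof.* Normalize $\Psi_f$ as $\theta^r-\sum g_j\theta^j$. Let $\lambda\ge0$ be least such that $\operatorname{val}_tg_j\ge-\lambda(r-j)$ for all $j$. Let $b_j$ be the coefficient of $t^{-\lambda(r-j)}$ in $g_j$, and put $\chi=X^r-\sum b_jX^j$. Define $c_{n,j}$ by $X^n\equiv\sum_{j<r}c_{n,j}X^j \pmod \chi$. The recurrence
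$$A_{X^{n+1},j}=\theta(A_{X^n,j})+A_{X^n,j-1}+A_{X^n,r-1}\,g_j\qquad(A_{X^n,-1}=0)$$
gives, by induction,
$$A_{X^n,j}=c_{n,j}\,t^{-\lambda(n-j)}+\text{higher terms}.$$
The term $\theta(A_{X^n,j})$ never contributes to $c_{n+1,j}$. When $\lambda=0$, this is because $\theta$ kills constants.

Let $\beta$ be a root of $\chi$, and take $P=\binom Xn$ with $n\ge r$. Multiply the coefficient of $t^{-\lambda(n-j)}$ in $A_{P,j}$ by $\beta^j$, and sum over $j$. The result is
$$\beta^n/n!\quad\text{if }\lambda>0,\qquad\qquad\binom\beta n\quad\text{if }\lambda=0.$$
By 4.1, this number has a denominator $d'_n=e^{O(n)}$.

If $\lambda>0$, some $b_j$ is nonzero, so we can choose $\beta\ne0$. The nonzero algebraic integers $d_n'\beta^n/n!$ then have norms tending to $0$, which is absurd. Hence $\lambda=0$: the point is regular, and the roots of $\chi$ are its exponents.

Suppose that $\beta$ is irrational, with minimal polynomial $F\in\mathbb Z[X]$. By the Frobenius–Chebotarev theorem, an irreducible polynomial of degree $\geq2$ has no root modulo $p$ for a set $\mathcal P$ of primes of positive density. If $F_0$ is the leading coefficient of $F$, the norm of $\binom\beta n$ from $\mathbb Q(\beta)$ to $\mathbb Q$ is
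$$\pm\frac{F(0)F(1)\cdots F(n-1)}{F_0^{\,n}\;n!^{\deg F}}.$$
Therefore $v_p(d_n')\ge v_p(n!)\ge\lfloor n/p\rfloor$ for $p\in\mathcal P$. It follows that $\liminf\frac1n\log d'_n\ge\sum_{p\in\mathcal P}\frac{\log p}p=\infty$, a contradiction. ∎

**THEOREM 4.3.** *Property $(\mathbf P_0)$ holds.*

*Proof.* By 2.3 it suffices to treat $f$. By 4.2 there is a basis of solutions $w=(w_1,\dots,w_r)$ in $K((u))[\log u]$, where $u=t^{1/e}$. The derivation $\partial/\partial\log u$ acts nilpotently on the $K$-space of solutions in this ring. Choose the basis so that its matrix $J$ is in Jordan form. Then $wu^{-J}$ contains no logarithm. For some integer $h$, the row $w$ and the matrix $W$ with rows $w,\theta w,\dots,\theta^{r-1}w$ thus take the form
$$w=u^{-h}\Big(\sum_{m\ge0}v_mu^m\Big)u^J,\qquad W=u^{-h}Uu^J,\qquad U=\sum_{m\ge0}U_mu^m,$$
with coefficients in $K$ and $\det U\neq0$. Put $\kappa=\operatorname{val}_u\det U$.

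For $n\ge1$, apply the identity $P(\theta)w=A_PW$ to the integer-valued polynomial
$$P(X)=\binom{eX+h}{n}^{r}.$$
Since $e\theta=u\frac d{du}$, we get
$$A_PU=\sum_{m\ge0}v_m\binom{m+J}n^{r}u^m.$$
For $m<n$ the matrix $\binom{m+J}n$ contains the factor $J$, so its $r$-th power is zero. The right side is therefore $O(u^n)$, whence $A_P=O(u^{n-\kappa})$. Write $A_P^{[i]}$ for the coefficient of $u^i$ in $A_P$. Comparing coefficients of $u^n$ gives
$$v_n=\Big(\sum_{j=0}^{\kappa}A_P^{[n-j]}\,U_j\Big)\Big(\frac{(1+J)_n}{n!}\Big)^{-r}.\tag{4.3.1}$$

Only the fixed matrices $U_0,\dots,U_\kappa$ occur here. By 4.1, the single integer $d_{rn}$ is a denominator for all the $A_P^{[i]}$ that occur in the formulas for $v_1,\dots,v_n$. The last factor is a unit by 1.1. Hence $v_0,\dots,v_n$ have a common denominator $e^{O(n)}$.

Each embedding $K\to\mathbb C$ carries $w$ to solutions of the conjugate equation, which is also regular at $t=0$. So every conjugate of $\sum v_mu^m$ converges, and $(v_n)$ satisfies (**G**). Thus $w_i\in\mathrm{NGA}\{u\}_0$, which equals $\mathrm{NGA}\{t\}_0$ by 1.2 a). ∎

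## 5. The gamma twist

**5.1.** From now on $\theta=z\frac d{dz}$. Let $\rho\in\mathbb Q$. Call an element of $\mathcal N_0$ or $\mathcal N_\infty$ *admissible* if it contains no monomial $z^\gamma(\log z)^k$ with $\gamma+\rho\in\mathbb Z$.

On $z^\gamma\mathbb C[\log z]$ we have $\theta=\gamma+J$, where $J=\partial/\partial\log z$ is locally nilpotent. If $\gamma+\rho\notin\mathbb Z$, Taylor's formula defines an invertible operator $\Gamma(\gamma+\rho+J)$ on this space. Acting term by term, we obtain a linear automorphism
$$T=\Gamma(\theta+\rho)$$
of the space of admissible series, both at $0$ and at $\infty$. The functional equation of $\Gamma$ gives, for $k\ge0$ and any polynomial $P$,
$$z^{-k}P(\theta)\,T=T\,z^{-k}(\theta+\rho-k)_k\,P(\theta).\tag{5.1.1}$$

**LEMMA 5.2.** *An admissible series $w$ lies in $\mathrm{NGA}\{z\}_{-1}$ (resp. $\mathrm{NGA}\{1/z\}_1$) if and only if $Tw$ lies in $\mathrm{NGA}\{z\}_0$ (resp. $\mathrm{NGA}\{1/z\}_0$).*

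*Proof.* We may work with one class of exponents $\alpha+\mathbb Z$, where $\xi=\alpha+\rho\in\mathbb Q\setminus\mathbb Z$, and with bounded degree in $\log z$. On the coefficients of $z^{\alpha+n}$ and of $z^{\alpha-n}$, the operator $T$ acts respectively by
$$\Gamma(\xi+J)\,(\xi+J)_n\qquad\text{and}\qquad\Gamma(\xi+J)\,(-1)^n\big((1-\xi-J)_n\big)^{-1}.$$
The invertible complex matrix $\Gamma(\xi+J)$ does not depend on $n$. By 1.1, the remaining factor is a unit times $n!$ in the first case, and a unit times $1/n!$ in the second. ∎

**PROPOSITION 5.3.** *Let $y\ne0$ be a holonomic arithmetic power series, either of order $-1$ in $z$ or of order $1$ in $1/z$. Then:*

i) *$S_a(y)$ consists of holomorphic germs for every $a\in\mathbb C^*$;*

ii) *$S_0(y)\subset\mathrm{NGA}\{z\}_{-1}$ and $S_\infty(y)\cap\mathcal N_\infty\subset\mathrm{NGA}\{1/z\}_1$;*

iii) *if $e^Qw\in S_\infty(y)$, with $Q\ne0$ and $0\ne w\in\mathcal N_\infty$, then the leading term of $Q$ is $\beta z$ with $\beta\in\overline{\mathbb Q}$.*

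*Proof.* The finite-dimensional spaces $S_0(y)\cap\mathcal N_0$ and $S_\infty(y)\cap\mathcal N_\infty$ involve finitely many exponents modulo $\mathbb Z$. Choose $\rho$ so that all their elements, including $y$, are admissible.

The series $f=Ty/\Gamma(\rho)$ is obtained by multiplying the $n$-th coefficient of $y$ by $(\rho)_n$, or by $(-1)^n/(1-\rho)_n$. It is arithmetic of order $0$. It is also holonomic, since these multiplications preserve the existence of a linear recurrence with polynomial coefficients.

Write its minimal operator, of order $\mu$, as
$$L=\sum_{k=0}^mz^{-k}P_k(\theta),\qquad P_k\in\overline{\mathbb Q}[X],\quad P_0P_m\ne0,$$
and let $p_k$ be the coefficient of $X^\mu$ in $P_k$. Theorem 4.3, in the variable $z$ or $1/z$, gives
$$S_0(L)\subset\mathrm{NGA}\{z\}_0,\qquad S_\infty(L)\subset\mathrm{NGA}\{1/z\}_0.\tag{5.3.1}$$
In particular $L$ is regular at $0$ and $\infty$, which means that $p_mp_0\ne0$. Put
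$$\Phi=\sum_{k=0}^mz^{-k}(\theta+\rho-k)_k\,P_k(\theta).$$
Then $LT=T\Phi$ by (5.1.1). Hence $\Phi y=0$, and $S_a(y)\subset S_a(\Phi)$ for every $a$.

i) The operator $z^m\Phi$ is a polynomial in $\theta$ over $\mathbb C[z]$, with leading term $p_m\theta^{\mu+m}$. So it has no singularity in $\mathbb C^*$. It is also regular at $0$, whence $S_0(y)\subset\mathcal N_0$.

ii) If $w$ lies in $S_0(y)$ or in $S_\infty(y)\cap\mathcal N_\infty$, then $w$ is admissible and $LTw=T\Phi w=0$. Apply (5.3.1) and 5.2.

iii) Let $\beta z^\lambda$, $\lambda>0$, be the leading term of $Q$. The operator $e^{-Q}\Phi e^Q$ kills $w$, and arises from $\Phi$ on replacing $\theta$ by $\theta+zQ'$. Write it as a finite sum $\sum_\gamma z^\gamma B_\gamma(\theta)$. The nonzero polynomial $B_\gamma$ of largest index cannot be constant. Otherwise, a term of $w$ whose exponent has maximal real part would produce a term that nothing cancels.

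The $k$-th summand of $\Phi$ contributes
$$p_k(\lambda\beta)^{\mu+k}\,z^{\lambda\mu+(\lambda-1)k}+\text{terms with lower powers of }z.$$
If $\lambda>1$, the highest power comes from $k=m$ alone. If $\lambda<1$, it comes from $k=0$ alone. In either case its coefficient is a nonzero constant, which is excluded. So $\lambda=1$, and the constant $\beta^\mu\sum p_k\beta^k$ must vanish. Thus $\beta$ is algebraic. ∎

## 6. Purity and duality

**THEOREM 6.1.** *Property $(\mathbf P_s)$ holds for every rational $s\ne0$.*

We treat $s=-1$, then $s=1$, then the general case. At each step, 2.3 allows us to suppose that $y$ is a nonzero arithmetic power series.

**6.2.** *The orders $\pm1$.* Let $s=-1$. In view of 5.3, only the nonzero solutions $e^Qw$ at infinity remain to be examined. By 5.3 iii), $Q=\beta z+Q_1$, where $\beta\in\overline{\mathbb Q}$ may be zero and $Q_1$ involves only powers $z^\lambda$ with $0<\lambda<1$.

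The series $\tilde y=e^{-\beta z}y$ is arithmetic of order $-1$ by 1.2 c), and its minimal operator is $e^{-\beta z}\Psi_ye^{\beta z}$. Hence $e^{Q_1}w\in S_\infty(\tilde y)$. Apply 5.3 to $\tilde y$: part iii) forces $Q_1=0$, and part ii) gives $w\in\mathrm{NGA}\{1/z\}_1$. This proves $(\mathbf P_{-1})$.

Let $s=1$, and put $y^*(z)=y(1/z)$. By 5.3 ii), $S_0(y^*)$ has a basis $y_1,\dots,y_r$ in $\mathrm{NGA}\{z\}_{-1}$. The least common left multiple of the $\Psi_{y_i}$ divides $\Psi_{y^*}$ on the right and has $r$ independent solutions, so the two agree up to a rational function. Thus $S_a(y^*)=\sum_iS_a(y_i)$ for all $a$. Applying $(\mathbf P_{-1})$ to the $y_i$, and changing $z$ back to $1/z$, gives $(\mathbf P_1)$.

**6.3.** *Change of order.* Let $g$ be a power series and $m\ge1$. If an operator $\sum_{0\le v<m}z^vL_v(z^m,\theta)$ kills $g(z^m)$, then so does each $L_v(z^m,\theta)$, as one sees by separating exponents modulo $m$. So $g(z^m)$ is holonomic if and only if $g$ is, and their minimal operators correspond under $z\mapsto z^m$.

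This substitution is a local isomorphism of $\mathbb C^*$ onto itself. By 1.2 a), it maps $\mathcal E\{t\}_\sigma$ onto $\mathcal E\{t\}_{\sigma/m}$ at $0$ and at $\infty$. Therefore, for holonomic $g$ arithmetic of order $\sigma\ne0$,
$$(\mathbf P_\sigma)\text{ holds for }g(z)\iff(\mathbf P_{\sigma/m})\text{ holds for }g(z^m).\tag{6.3.1}$$

Now let $s=k/m$, with integers $k\ne0$ and $m\ge1$. Write $y=\sum_{0\le v<m}z^vg_v(z^m)$. Each summand is a combination of the series $y(\zeta z)$, $\zeta^m=1$, so each $g_v$ is holonomic. By 1.2 a), $g_v$ is arithmetic of order $k$, and $g_v(z^{|k|})$ is arithmetic of order $\pm1$. By 6.2 and two uses of (6.3.1), $(\mathbf P_s)$ holds for $g_v(z^m)$. It holds for $y$ by (2.1.1). This proves 6.1. ∎

**6.4.** *Asymptotic expansions.* We use the classical asymptotic existence theorem [W, Theorem 19.1]. Given a formal basis $e^{Q_i}w_i$ and a direction, there is a basis of analytic solutions $Y_i$, on a small sector around that direction, such that $e^{-Q_i}Y_i$ has asymptotic expansion $w_i$.

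For $s<0$, apply this at infinity to the basis $\exp(\beta_iz^{-1/s})\hat y_i$, and write $y=\sum c_iY_i$. Exclude the directions in which two distinct functions $\beta_iz^{-1/s}$ have the same real part. There are finitely many of these in any bounded range of arguments. In every other direction, one exponential $\exp(\beta z^{-1/s})$ dominates among those with $c_i\ne0$. Then $\exp(-\beta z^{-1/s})\,y$ has the expansion $\sum_{\beta_i=\beta}c_i\hat y_i\in\mathrm{NGA}\{1/z\}_{-s}$.

For $s>0$, apply the theorem at $0$. In any direction, $y$ is the expansion of an analytic solution. Continued to infinity, this solution is a combination of the convergent basis in $\mathrm{NGA}\{1/z\}_{-s}$ given by $(\mathbf P_s)$.

This completes the proof of the three theorems. ∎

## References

[A1] Y. André, *G-functions and Geometry*, Vieweg, 1989.

[A2] Y. André, Séries Gevrey de type arithmétique, I. Théorèmes de pureté et de dualité, *Ann. of Math.* **151** (2000), 705–740.

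[AF] B. Adamczewski and C. Faverjon, The Siegel–Shidlovskii method revisited, arXiv:2611.02907.

[Ber] D. Bertrand, Le théorème de Siegel–Shidlovsky revisité, in *Number Theory, Analysis and Geometry*, Springer, 2012.

[Beu] F. Beukers, *E-functions and G-functions*, Arizona Winter School notes, 2008.

[CC] D. V. Chudnovsky and G. V. Chudnovsky, Applications of Padé approximations to Diophantine inequalities in values of $G$-functions, *Lecture Notes in Math.* **1135** (1985), 9–51.

[DGS] B. Dwork, G. Gerotto and F. Sullivan, *An Introduction to G-functions*, Princeton University Press, 1994.

[FR1] S. Fischler and T. Rivoal, Microsolutions of differential operators and values of arithmetic Gevrey series, *Amer. J. Math.* **140** (2018); arXiv:1506.03574.

[FR2] S. Fischler and T. Rivoal, A note on $G$-operators of order 2, arXiv:2106.05572.

[K] N. Katz, Nilpotent connections and the monodromy theorem, *Publ. Math. IHÉS* **39** (1970), 175–232.

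[L] G. Lepetit, Le théorème d'André–Chudnovsky–Katz, arXiv:2109.10239.

[MR] S. Manjra and S.-E. Remmal, Équations différentielles $p$-adiques et séries Gevrey arithmétiques, arXiv:math/0511317.

[PS] M. van der Put and M. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

[Sh] A. B. Shidlovskii, *Transcendental Numbers*, de Gruyter, 1989.

[Si] C. L. Siegel, Über einige Anwendungen diophantischer Approximationen, *Abh. Preuss. Akad. Wiss.*, 1929.

[W] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
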